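\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Pro}[equation]{Proposition}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Multi-valued graphs and quasiconformal Gauss maps]{Multi-valued graphs in embedded disks with quasiconformal Gauss map}
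\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper is about the local structure of an embedded disk in a ball in $\RR^3$ when the disk is not assumed to solve any equation. By theorem 0.2 of Colding and Minicozzi's paper \cite{CM2}, a point of large curvature on an embedded \emph{minimal} disk forces an almost flat multi-valued graph which starts near the point and reaches the scale of the ball. We prove that this is true for every embedded disk whose Gauss map is quasiconformal with small dilatation. We also prove that it is false when the dilatation is large.

Write $H=\kappa_1+\kappa_2$ for the mean curvature and $A$ for the second fundamental form. By a \emph{$\delta$-disk} in a ball $B$ of radius $R$ we mean a smooth compact embedded disk $\Sigma$, with interior in $B$ and $\partial\Sigma\subset\partial B$, on which
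\begin{equation}\label{e:pinch}
|H|\le \delta\,|A|+1/R\, .
\end{equation}
Since $H^2=|A|^2+2K$, the inequality $|H|\le\delta|A|$ holds for some $\delta<1$ exactly when the Gauss map is orientation reversing and quasiconformal. Minimal surfaces are the case $\delta=0$. We measure curvature by the graphical radius
\begin{equation}
\rr(x)=\sup\{\,t\le \dist(x,\partial B)\ |\ |\nn-\nn(x)|\le 1/10\text{ on }\cB_t(x)\,\}\, ,
\end{equation}
where $\nn$ is the unit normal and $\cB_t(x)$ is the intrinsic ball. On a minimal disk $|A|\le C/\rr$, so large curvature implies that $\rr$ is small.

We use polar coordinates $(\rho,\theta)$, $\theta\in\RR$, on the universal cover $\cP$ of $\CC\setminus\{0\}$. The \emph{separation} of a function $u$ on a domain in $\cP$ is $u(\rho,\theta+2\pi)-u(\rho,\theta)$. If it never vanishes, then the graph of $u$ is called a multi-valued graph. It is an $N$-valued graph over $D_{r_2}\setminus D_{r_1}$ when the domain is $\{r_1<\rho<r_2,\ |\theta|\le\pi N\}$.

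\begin{Thm}\label{t:main}
There are absolute constants $\delta_0,C>0$ with the following property. Given $N\in\ZZ_+$ and $0<\epsilon\le1$, set $C_1=C(e^{2\pi N}+\epsilon^{-5})$ and $C_2=C\epsilon^{-5}$. If $0\in\Sigma$ is a $\delta_0$-disk in $B_R$ and $\rr(0)\le r_0/C_1$, then some rotation of $\Sigma$ contains an $N$-valued graph over $D_{R/C_2}\setminus D_{2r_0}$ which has gradient $\le\epsilon$ and lies in $\{x_3^2\le\epsilon^2(x_1^2+x_2^2)\}$.
\end{Thm}

Note that $\delta_0$ does not depend on $N$ or $\epsilon$, and that $C_2$ does not depend on $N$. The theorem applies whenever $a^{ij}A_{ij}=b$, where $a$ is within $\delta_0$ of the induced metric and $|b|\le1/R$; no regularity of $a$ or $b$ is needed. This includes Weingarten and anisotropic equations close to the minimal surface equation, and disks of bounded mean curvature in small coordinate balls of a $3$-manifold. Corollary \ref{c:literal} allows the point to be anywhere in $B_{r_0}$, and contains theorem 0.2 of \cite{CM2} as a special case.

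The models for Theorem \ref{t:main} are the conoids
\begin{equation}\label{e:conoid}
(\rho\cos\theta,\ \rho\sin\theta,\ s\,\delta^{-1}\sinh\delta\theta)\, ,\qquad \rho,\theta\in\RR\, ,
\end{equation}
which tend to a helicoid as $\delta\to0$. They show that, for every $\delta>0$, the constant $C_1$ must grow exponentially in $N$; see Section \ref{s:ex}. Theorem \ref{t:main} is an immediate consequence of a statement about all scales at once. Set
\[
\cT'(a,b)=\{(\rho,\theta)\in\cP\ |\ a\le\rho\le b,\ |\theta|\le\tfrac12\log(\rho/a)\}\, .
\]

\begin{Thm}\label{t:scales}
There exist $\delta_0,C>0$ so that if $\Sigma$ is a $\delta_0$-disk in $B_R$, $x\in B_{R/2}\cap\Sigma$, and $s\ge\rr(x)$, then, after a rigid motion taking $x$ to $0$, $\Sigma$ contains the multi-valued graph of a function $u$ on $\cT'(Cs,R/C)$ with
\[
|u|/\rho+|\nabla u|\le C\left((s/\rho)^{1/5}+(\rho/R)^{1/5}\right).
\]
\end{Thm}

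Schoen and Simon \cite{ScSi} proved an interior estimate for embedded disks with quasiconformal Gauss map of \emph{any} dilatation, assuming an area bound. One would therefore most like to have Theorem \ref{t:main} for every $\delta<1$. This is false:

\begin{Thm}\label{t:counter}
There exist $\delta_1<1$, $\epsilon_1>0$, $0<r_1<1/4$, and a sequence of properly embedded surfaces $0\in\Sigma_m\subset\RR^3$ so that:
\begin{enumerate}
\item Each $\Sigma_m$ is diffeomorphic to $\RR^2$ and has $|H|\le\delta_1|A|$.
\item $\rr(0)\to0$ and $|A|(0)\to\infty$ as $m\to\infty$.
\item No rotation of $\Sigma_m$ contains a $1$-valued graph over $D_1\setminus D_{2r_1}$ lying in $\{x_3^2\le\epsilon_1^2(x_1^2+x_2^2)\}$.
\end{enumerate}
Consequently, Theorem \ref{t:main} fails for $\delta_1$-disks, whatever $C_1$ and $C_2$ are.
\end{Thm}

Thus there is a threshold for $\delta$ strictly between $0$ and $1$. We do not determine it; our $\delta_0$ comes from a compactness argument.

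The closest earlier extensions of \cite{CM2} are the following. Tinaglia found small multi-valued graphs in disks of constant mean curvature \cite{T1} and under integral bounds on the mean curvature \cite{T2}. For constant mean curvature, Meeks and Tinaglia extended these graphs to a definite scale and proved a one-sided curvature estimate \cite{MT1}, \cite{MT2}. In those papers the mean curvature disappears under blow up. The term $\delta|A|$ in \eqref{e:pinch} does not, and it leaves no maximum principle or Harnack inequality between sheets. For instance, a helicoid has disjoint parallel copies satisfying \eqref{e:pinch}, so nearby sheets need not be nearly stable.

Theorem \ref{t:scales} will follow by combining two results. Theorem \ref{t:flat} says that $\Sigma$ is almost flat in an annular region at each scale above $\rr$. Proposition \ref{p:ext} says that the corresponding planes do not drift. The first is proven by induction on the scale, in the manner of Perelman's canonical neighborhood theorem \cite{Pe}. It uses theorems of Meeks--Rosenberg and Meeks--P\'erez--Ros which rest on \cite{CM1}--\cite{CM3}, so we do not obtain an independent proof for minimal disks.

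Throughout, $B_t(y)$ is a Euclidean ball, $B_t=B_t(0)$, and $D_t=B_t\cap\{x_3=0\}$. For a function on $\cP$, the operators $\nabla$, $\Delta$, $\Hess$ are those of the flat metric, and $\nabla u$ is regarded as a vector in $\RR^2$. However, distances in $\cP$ are measured by $|\log(\rho/\rho')|+|\theta-\theta'|$. We let $\cH$ be the helicoid $(\rho\cos\theta,\rho\sin\theta,\theta)$. Positive constants $c,C$ may change from line to line.

\section{Compactness and the convex hull property}

In this section we record what survives of the elementary theory of minimal surfaces under \eqref{e:pinch}. After that, we state the results on minimal laminations which will be used.

\begin{Lem}\label{l:hull}
Let $\Sigma$ be a $\delta$-disk in $B$ with $\delta<1/2$, and let $B'\subset B$ be a closed ball. If $E\subset\Sigma$ is a compact subsurface with $\partial E\subset B'$, then $E\subset B'$. In particular, $\Sigma$ meets each open ball in $B$ in simply connected components.
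\end{Lem}

\begin{proof}
Otherwise one of the balls $(1-t)B'+t\bar B$, $0<t<1$, contains $E$ and touches it at an interior point. There both principal curvatures are at least $1/R$, so $H\ge2/R$ and $H\ge|A|$. This contradicts \eqref{e:pinch}.
\end{proof}

The next lemma is the usual choice of a blow up point; cf.\ lemma 5.1 of \cite{CM2}.

\begin{Lem}\label{l:pick}
If $\Sigma$ is a $\delta$-disk in $B$, $x\in\Sigma$, and $B_{4L\rr(x)}(x)\subset B$, then there is $y\in B_{2L\rr(x)}(x)\cap\Sigma$ with $\rr(y)\le\rr(x)$ and $\rr\ge\rr(y)/2$ on $B_{L\rr(y)}(y)\cap\Sigma$.
\end{Lem}

\begin{proof}
Start with $y=x$, and replace $y$ by a point violating the last inequality as long as there is one. The points stay in $B_{2L\rr(x)}(x)$, where $\rr$ has a positive lower bound, so the process stops.
\end{proof}

If the graph of $u$ satisfies \eqref{e:pinch} and $|\nabla u|\le\sigma\le1$, then
\begin{equation}\label{e:graph}
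|\Delta u|\le(\delta+\sigma^2)\,|\Hess u|+2/R\, .
\end{equation}
Moreover, if $|\Delta u|\le\frac12|\Hess u|+k$ on $D_1$, then
\begin{equation}\label{e:nir}
\|u\|_{C^{1,\alpha}(D_{1/2})}+\|\Hess u\|_{L^2(D_{1/2})}\le C\,(\sup|u|+k)\, .
\end{equation}
Indeed, $u$ solves a uniformly elliptic equation $a^{ij}u_{ij}=f$ with $|f|\le k$, so theorem 12.4 of \cite{GT} bounds the first term. The second is bounded using $\|\Hess(\phi u)\|_{L^2}=\|\Delta(\phi u)\|_{L^2}$ for a cutoff function $\phi$.

We call a sequence $\Sigma_i$ \emph{almost minimal} if $\Sigma_i$ is a $\delta_i$-disk, $\delta_i\to0$, and the balls eventually contain each compact subset of $\RR^3$. We always pass to a subsequence, by a diagonal argument, so that the $\Sigma_i$ converge as closed sets and there is a closed \emph{singular set} $\cS$ with two properties. Each point of $\cS$ is a limit of points $y_i\in\Sigma_i$ with $\rr(y_i)\to0$. Each other point has a neighborhood where $\rr$ is bounded below uniformly for large $i$.

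Away from $\cS$, the surfaces are covered by graphs of a definite size. By \eqref{e:nir}, these subconverge in $C^1$ and their mean curvatures go to zero in $L^2$. The limits are minimal graphs which do not cross, so locally they coincide or are disjoint. Hence $\Sigma_i$ converges, together with its tangent planes, to a minimal lamination $\cL$ of $\RR^3\setminus\cS$. Nothing is claimed about the multiplicity.

Recall that a limit leaf is one on which other sheets of the lamination accumulate. We will use:
\begin{enumerate}
\item[(L1)] \cite{MPR1}. The limit leaves of a minimal lamination form a closed set, and their two-sided covers are stable.
\item[(L2)] Theorem 1.1 of \cite{MPR2}. A minimal lamination of $B_t(q)\setminus\{q\}$ with $|A|(x)\le C/|x-q|$ near $q$ extends to a minimal lamination of $B_t(q)$.
\item[(L3)] Theorem 4.1 of \cite{MPR3}. If a minimal lamination of the complement of a closed countable subset of $\RR^3$ has a non-flat leaf of finite genus, then the closure of this leaf is a properly embedded minimal surface in $\RR^3$.
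\item[(L4)] \cite{MR}. A non-flat, simply connected, properly embedded minimal surface in $\RR^3$ is a helicoid.
\end{enumerate}
We also use the half-space theorems of \cite{HM}, the curvature estimate for two-sided stable surfaces \cite{Sc}, and the fact that complete ones are planes \cite{dCP}, \cite{FS}.

\section{Extending a graph through flat scales}

We show here that a surface which is almost flat at each of a range of scales contains a graph over a single plane. Embeddedness enters only through the sign of the separation. Set
\[
\cT(a,b)=\{a\le\rho\le b,\ |\theta|\le\log(\rho/a)\}\, ,\quad d(\rho,\theta)=\min\{\log(\rho/a)-|\theta|,\ \log(b/\rho)\}\, ,
\]
so $d$ is the distance to the boundary of $\cT(a,b)$. Given $u$ on $\cT(a,b)$, let $\omega(z)$ be the oscillation of $\nabla u$ over the points of $\cT(a,b)$ at distance $\le1$ from $z$.

\begin{Lem}\label{l:decay}
There exist $\delta_*,C>0$ so that if $|\Delta u|\le\delta_*|\Hess u|+k$ on $\cT(a,b)$ and the separation of $u$ does not change sign, then
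\[
\omega\le C\,e^{-d/2}\,(\sup\omega+kb)\, .
\]
\end{Lem}

\begin{proof}
Otherwise there are examples $u_j$ with $\delta_*\to0$ for which $E_j=\sup e^{d/2}\omega$ exceeds $j\,(\sup\omega+k_jb_j)$. Choose $z_j=(\rho_j,\theta_j)$ where $e^{d/2}\omega\ge E_j/2$. Then $d(z_j)\to\infty$. Rotate and dilate so that $z_j$ becomes $(1,0)$, subtract the first order Taylor polynomial there, and divide by $\rho_j\,\omega(z_j)$. The resulting functions $v_j$ are defined on sets exhausting $\cP$. Their gradients have oscillation $1$ on the unit ball about $(1,0)$, and at most $2e^{\dist(z,(1,0))/2}$ on the unit ball about $z$. Since $\rho_j\le b_je^{-d(z_j)}$, the inhomogeneous term for $v_j$ is
\[
k_j\rho_j/\omega(z_j)\le 2k_jb_j/E_j\to0\, .
\]
By \eqref{e:nir}, a subsequence converges in $C^1_{loc}$ to a harmonic function $v$ on $\cP$ whose gradient is not constant.

The separation of $v$ is a harmonic function of one sign on $\cP$. Since $\cP$ is conformally $\CC$, it is constant. Hence $g=v_{x_1}-iv_{x_2}$ is a single-valued holomorphic function of $\zeta\in\CC\setminus\{0\}$. The Cauchy estimate gives $|\zeta g'(\zeta)|\le C(|\zeta|^{1/2}+|\zeta|^{-1/2})$. The Laurent series of $\zeta g'$ has no constant term, so $g'=0$. This is a contradiction.
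\end{proof}

Let $\epsilon_0>0$ be a small constant, to be fixed below. For a unit vector $\nu$, set
\[
W(y,t,\nu)=\{x\ |\ t/4\le|x-y|\le4t,\ |\langle x-y,\nu\rangle|\le|x-y|/2\}\, .
\]

\begin{Def}
$\Sigma$ is \emph{flat at $(y,t)$}, with direction $\nu$, if the tangent planes of $\Sigma\cap W(y,t,\nu)$ make angle $\le\epsilon_0$ with $\nu^\perp$, and every point of $W(y,t,\nu)$ is within $\epsilon_0t$ of $\Sigma$.
\end{Def}

Directions are taken up to sign. If $t\le t'\le2t$, then directions at $(y,t)$ and $(y,t')$ make angle $\le2\epsilon_0$. This is because there is a point of $\Sigma$ in both regions, close to a line common to the two planes.

\begin{Pro}\label{p:ext}
There exists $C$ so that the following holds for all sufficiently small $\epsilon_0$. Let $\Sigma$ be an $\epsilon_0$-disk in a ball of radius $R\ge b/\epsilon_0$ containing $B_{5b}$. Suppose that $\Sigma$ is flat at $(0,t)$ with direction $\nu(t)$ for $a\le t\le b$, and that $\nu(a)=e_3$. Then:
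\begin{enumerate}
\item Each $\nu(t)$ is within $C\epsilon_0$ of $e_3$.
\item There are points $x_0=(a,0,h)\in\Sigma$ with $|h|\le a/8$. For each, $\Sigma$ contains the graph of a function $u$ on $\cT(a,2b)$ with $u(a,0)=h$, $|u|\le\rho/8$, and $|\nabla u|\le C\epsilon_0$. Its separation vanishes everywhere or nowhere.
\item After a rotation by an angle $\le C\epsilon_0$, this graph contains the graph of a function $\tilde u$ on $\cT'(Ca,b)$ with $|\nabla\tilde u|\le C\epsilon_0$ and
\begin{equation}\label{e:ext}
|\tilde u|/\rho+|\nabla\tilde u|\le C\left((a/\rho)^{1/5}+(\rho/b)^{1/5}\right).
\end{equation}
\end{enumerate}
\end{Pro}

\begin{proof}
To find $x_0$, take a point of $\Sigma$ within $\epsilon_0a$ of $(a,0,0)$ and slide it along its sheet. Fix $\sigma\le1/20$ with $2\sigma^2\le\delta_*$. Suppose that $b'\in[a,b]$ and that $\nu(t)$ is within $\sigma/2$ of $e_3$ for all $t\le b'$; this holds for $b'=a$. In the region
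\[
\{a/2<\rho<3b',\ |x_3|<\rho/4\}
\]
the surface is then locally a graph with gradient $\le\sigma$.

Join $(a,0)$ to each point of $\cT(a,2b')$ by a straight segment in the coordinates $(\log\rho,\theta)$. Up to radius $\rho$, its Euclidean length is at most $\sqrt2(\rho-a)$. Hence its lift to $\Sigma$ from $x_0$ satisfies $|x_3|\le\rho/8$, and can be continued to the end. The lifts depend smoothly on the endpoint and so define $u$ on $\cT(a,2b')$. Since $\Sigma$ is embedded, the zero set of the separation is open and closed in its connected domain.

The graph over a unit ball in $\cP$ lies in a single region $W(0,t,\nu(t))$, so $\omega\le C\epsilon_0$. By \eqref{e:graph} and Lemma \ref{l:decay},
\begin{equation}\label{e:om}
\omega\le C\epsilon_0\,e^{-d/2}\, .
\end{equation}
Summing along $\theta=0$ gives $|\nabla u(\rho,0)|\le C\epsilon_0$, with $C$ independent of $b'/a$. Therefore $\nu(t)$ is within $C\epsilon_0\le\sigma/2$ of $e_3$ for $t\le\min\{2b',b\}$. Doubling $b'$ repeatedly proves (1) and (2).

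On $\cT'(a,2b)$, \eqref{e:om} gives $\omega\le C\epsilon_0((a/\rho)^{1/4}+(\rho/b)^{1/2})$. Set $m=\sqrt{ab}$ and $\xi=\nabla u(m,0)$. From a point of $\cT'(a,2b)$, follow the line through $(a,0)$ to radius $m$, and then the circle to $(m,0)$. Summing $\omega$ along this path, and using $a/m=m/b\le\max\{a/\rho,\rho/b\}$, we get
\[
|\nabla u-\xi|\le C\epsilon_0\left((a/\rho)^{1/5}+(\rho/b)^{1/5}\right).
\]
Integrating from $(a,0)$ bounds $|u-\xi_1x_1-\xi_2x_2|/\rho$ by the right side of \eqref{e:ext}. Now rotate so that the plane of slope $\xi$ is horizontal. This changes the horizontal projection of the graph by a map which is $C\epsilon_0$-close to the identity in $C^1$ in the coordinates $(\log\rho,\theta)$. Such a map is injective on the convex set $\cT'(a,2b)$, and its image contains $\cT'(Ca,b)$. This gives (3).
\end{proof}

For minimal limits we will need the sublinear growth of the separation. The following is a version of proposition II.2.12 of \cite{CM1}.

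\begin{Lem}\label{l:sub}
There exist $\sigma_1,T_1>0$ so that if $u_1<u_2$ solve the minimal surface equation, with gradients $\le\sigma_1$, within distance $T_1$ of $(\rho,0)\in\cP$, then $w=u_2-u_1$ satisfies $w(2\rho,0)\le\frac32\,w(\rho,0)$.
\end{Lem}

\begin{proof}
We may take $\rho=1$. The function $w$ solves $\operatorname{div}(a\nabla w)=0$ with $|a-I|\le C\sigma_1^2$. As $\sigma_1\to0$ and $T_1\to\infty$, the Harnack, H\"older and Caccioppoli inequalities show that $w/w(1,0)$ subconverges locally uniformly to a positive harmonic function on $\cP$. This function is constant.
\end{proof}

We now fix $\epsilon_0$ so small that every $C\epsilon_0$ arising from Proposition \ref{p:ext} in this paper is less than $\min\{\sigma_1,10^{-3}\}$. Set $\eta=\epsilon_0/200$.

\begin{Lem}\label{l:hel}
Let $y$ be a point on a helicoid with axis in the direction $\nu$. Suppose that the normal differs from $\nn(y)$ by at least $1/10$ somewhere within intrinsic distance $\eta t$ of $y$. Then the axis passes within $t/100$ of $y$, and the helicoid is flat at $(y,t)$ with direction $\nu$, even with $\epsilon_0/2$ in place of $\epsilon_0$.
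\end{Lem}

\begin{proof}
We may assume that the helicoid is $\cH$, where $|A|=\sqrt2/(1+\rho^2)$. The hypothesis forces $15\eta t\ge1$ and puts $y$ within $\eta t+\sqrt{15\eta t}\le16\eta t$ of the axis. On $W(y,t,e_3)$, the slope is then at most $5/t\le75\eta$, and every point is within $\pi\le50\eta t$ of $\cH$.
\end{proof}

\section{The leaves of a limit}

We next formulate the inductive hypothesis and use it to show that the leaves of a limit are planes or a helicoid.

\begin{Def}
An almost minimal sequence is \emph{tame} if, for each compact set $\Omega$ and all large $i$, $\Sigma_i$ is flat at $(y,t)$ whenever $y\in\Omega\cap\Sigma_i$ and $\rr(y)/\eta\le t\le1/2$.
\end{Def}

If $\Sigma_i$ is tame, $p_i$ is bounded, and $s_i\le1$, then $(\Sigma_i-p_i)/s_i$ is also tame. In this section and the next, $\Sigma_i$ is a tame sequence with limit $\cL$ and singular set $\cS$.

\begin{Lem}\label{l:disk}
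Through each $p\in\cS$ there is a minimal graph $\Gamma_p$, over a disk of radius $1/2$ centered at $p$ and with gradient $\le1/100$, so that $\Gamma_p\setminus\{p\}$ lies in a limit leaf of $\cL$.
\end{Lem}

\begin{proof}
Take $p=0$ and $y_i\to0$ with $\rr(y_i)\to0$. Apply Proposition \ref{p:ext} at $y_i$ with $a=\rr(y_i)/\eta$ and $b=1/2$. After a rotation, the graphs in (3) subconverge to the graph of a solution $u$ of the minimal surface equation on $\{\rho<1/2\}\subset\cP$, with $|\nabla u|+|u|/\rho\le C\epsilon_0$. By (1), the region $\{0<\rho<3/2,\ |x_3|<\rho/4\}$ misses $\cS$, and the leaves in it have slope $\le C\epsilon_0$.

The graph of $u$ lies in a leaf, so its separation $w$ vanishes everywhere or nowhere. Set $\rho_0=e^{-T_1}/4$. In the second case, Lemma \ref{l:sub} gives $|w(2^{-k}\rho_0,0)|\ge(2/3)^k|w(\rho_0,0)|$, contradicting $|w|\le\rho$. Thus $u$ is single-valued, and its isolated singularity is removable. This defines $\Gamma_p$.

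Let $t=2^{-k}\rho_0$. By flatness at scale $t$, $\cL$ contains a point $(t,0,h)$ with $t/20\le h\le t/8$. Lifting from this point, as in Proposition \ref{p:ext}, gives a function $u_t$ on $\cT(t,1/2)$ with $|u_t|\le\rho/8$ whose graph lies in a leaf. Since $u_t>u$ at $(t,0)$, this holds everywhere. Lemma \ref{l:sub} applies at the radii $2^jt\in[e^{T_1}t,\rho_0]$ and gives $0<(u_t-u)(\rho_0,0)\le C(3/4)^k$. Hence other sheets accumulate on $\Gamma_p$.
\end{proof}

\begin{Lem}\label{l:limit}
Each limit leaf $\Gamma$ of $\cL$ equals $\Pi\setminus\cS$ for a plane $\Pi$ with $\Pi\cap\cS$ discrete.
\end{Lem}

\begin{proof}
Let $\hat\Gamma$ be the smooth minimal surface obtained by adding to $\Gamma$ each $q\in\cS$ with $\Gamma_q\setminus\{q\}\subset\Gamma$. The added points are isolated. By (L1) and a logarithmic cutoff, the two-sided cover of $\hat\Gamma$ is stable. It therefore suffices to show that $\hat\Gamma$ is complete.

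Let $\gamma$ be a path of finite length in $\Gamma$, tending to $q\in\RR^3$. If $q\notin\cS$, then $\gamma$ converges in $\Gamma$. Suppose that $q\in\cS$. We may assume that $\gamma$ lies in a small ball $B$ about $q$, which $\Gamma_q$ divides in two. If $\gamma$ meets $\Gamma_q$, then it stays there and converges in $\hat\Gamma$. So assume that $\gamma$ lies strictly above $\Gamma_q$. We will get a contradiction in each of two cases.

Suppose first that points $q_j\in\cS$ above $\Gamma_q$ converge to $q$. We have $q\notin\Gamma_{q_j}$, since $q_j$ is the only singular point of $\Gamma_{q_j}$. The intersection of $\Gamma_{q_j}$ with $B\cap\Gamma_q\setminus\{q\}$ is open and closed in the latter set, and so it is empty. Thus $B\cap\Gamma_{q_j}$ lies above $\Gamma_q$. These disks have bounded curvature and converge to $B\cap\Gamma_q$ by the maximum principle. For large $j$, $\Gamma_{q_j}$ separates the initial point of $\gamma$ from $q$. Then $\gamma$ meets $\Gamma_{q_j}$ and stays in it, which is impossible.

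Otherwise, after shrinking $B$, the closed upper half of $B$ contains no singular point except $q$. The parts of the limit leaves in this closed half form a lamination of $B\setminus\{q\}$. By (L1) and \cite{Sc}, it has $|A|\le C/|x-q|$ near $q$. By (L2) it extends across $q$, and its sheet through $q$ is $\Gamma_q$. A path in a leaf of a lamination which converges to $q$ ends in the sheet through $q$. This is again a contradiction.
\end{proof}

\begin{Pro}\label{p:leaves}
Either $\cS=\emptyset$ and $\cL$ is a single helicoid, or $\cL\cup\cS$ is a union of parallel planes, each meeting $\cS$ in a discrete set.
\end{Pro}

\begin{proof}
Let $\cQ$ be the union of the planes $\Pi$ for which $\Pi\cap\cS$ is discrete and $\Pi\setminus\cS$ is a leaf. These planes are parallel. By Lemmas \ref{l:disk} and \ref{l:limit}, $\cQ$ contains $\cS$ and all limit leaves. It follows that $\cQ$ is closed.

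Suppose that a leaf $\Gamma$ lies in a component $U$ of $\RR^3\setminus\cQ$. Thus $U$ is a slab, a half-space, or $\RR^3$. As $U$ contains no singular points and no limit leaves, $\cL\cap U$ is a properly embedded surface in $U$. In particular, $\Gamma$ is two-sided. It is not flat, since it would otherwise lie in $\cQ$ or meet $\partial U$ transversally.

We claim that $\Gamma$ is simply connected. Let $\gamma\subset\Gamma$ be a simple closed curve. For large $i$, the part of $\Sigma_i$ near $\gamma$ is a finite covering of an annulus in $\Gamma$. Its sheets are ordered by height, so $\gamma$ lifts to a simple closed curve, which bounds a disk $E_i\subset\Sigma_i$. Choose at most two balls containing $\gamma$ whose intersection has compact closure in $U$. By Lemma \ref{l:hull}, $E_i$ lies in this intersection for large $i$. Nearest point projection of $E_i$ to $\cL\cap U$ then contracts $\gamma$ in $\Gamma$.

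Now $\cL\cap\bar U$ is a minimal lamination of the complement of the closed countable set $\cS\cap\partial U$. By (L3), the closure of $\Gamma$ is properly embedded in $\RR^3$. The half-space theorem gives $U=\RR^3$, so $\cS=\emptyset$. By (L4), $\Gamma$ is a helicoid, and it is the only leaf by the strong half-space theorem.
\end{proof}

\section{The structure near the singular set}

The key to this section is that each singular point lies on a chain of small helicoids. The chain is shown to be perpendicular to the leaves, as in Meeks' theorem on the singular set for minimal disks \cite{Me}. Two such chains would then produce a loop which cannot exist in a disk.

\begin{Thm}\label{t:line}
If $\Sigma_i$ is tame and $\cS\ne\emptyset$, then, after a rotation, $\cS$ is a vertical line and $\cL$ is the foliation of $\RR^3\setminus\cS$ by punctured horizontal planes.
\end{Thm}

Assume that $\cS\neq\emptyset$. By Proposition \ref{p:leaves}, we can rotate so that all leaves are horizontal.

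A \emph{$\lambda$-core} of $\Sigma_i$ is a triple $(p,s,\nu)$, with $p\in\Sigma_i$ and $0<s\le1$, for which there is an orthogonal map $O$ with $Oe_3=\nu$ and the following property. Each point of $B_{1/\lambda}\cap(\Sigma_i-p)/s$ is within $\lambda$ of a point of $O\cH$, and the tangent planes at the two points make angle $\le\lambda$. We only consider small $\lambda$. Then, in a slightly smaller ball, nearest point projection to $O\cH$ is a covering map, and $\rr(p)\le s$. Note that $(p,s,-\nu)$ is also a $\lambda$-core.

\begin{Lem}\label{l:core}
Let $(p_i,s_i,\nu_i)$ be $\lambda_i$-cores of $\Sigma_i$, with $p_i$ bounded. Then $s_i\to0$, and a subsequence of $(\Sigma_i-p_i)/s_i$ converges to a helicoid with empty singular set. If $\lambda_i\to0$, then $\nu_i\to e_3$ up to sign.
\end{Lem}

\begin{proof}
The rescaled sequence is tame. Near $0$ its limit has no singular points and is not flat, so Proposition \ref{p:leaves} gives a helicoid. If a subsequence of the $s_i$ were bounded below, then we would get $\cS=\emptyset$.

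Suppose that $\lambda_i\to0$. Apply Proposition \ref{p:ext} at $p_i$ with $a=s_i/\eta$ and $b=1/2$, and let $\mu_i$ be the normal to the plane in (3). Fix $T$ large. Near $\rho=Ts_i$, the graph contains a point at distance $\ge Ts_i/20$ from the axis of the core. The normal there is within $C/T+o(1)$ of $\pm\nu_i$ and, by \eqref{e:ext}, within $CT^{-1/5}+o(1)$ of $\pm\mu_i$. Near $\rho=1/T$, the graph converges to a piece of a horizontal leaf, and \eqref{e:ext} shows that $\mu_i$ is within $CT^{-1/5}+o(1)$ of $\pm e_3$. Now let $T\to\infty$.
\end{proof}

\begin{Lem}\label{l:chain}
Let $p\in\cS$ and let $B$ be a ball containing $p$. After passing to a subsequence, there are $\lambda_i\to0$ and, in each $\Sigma_i$, a finite chain of $\lambda_i$-cores $(p_k,s_k,\nu_k)$ which passes within $o(1)$ of $p$, has both ends outside $B$, and satisfies
\begin{equation}\label{e:chain}
\begin{gathered}
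s_k=o(1)\, ,\qquad s_{k+1}=(1+o(1))\,s_k\, ,\qquad \nu_k=e_3+o(1)\, ,\\
p_{k+1}-p_k=s_k\,(e_3+o(1))\, .
\end{gathered}
\end{equation}
Here $o(1)\to0$ as $i\to\infty$, uniformly in $k$.
\end{Lem}

\begin{proof}
Lemma \ref{l:pick} gives $y_i\to p$ and $L_i\to\infty$ with $\rr(y_i)\to0$ and $\rr\ge\rr(y_i)/2$ on $B_{L_i\rr(y_i)}(y_i)$. The limit of $(\Sigma_i-y_i)/\rr(y_i)$ has no singular points. Its normal turns by $1/10$ within unit distance of $0$, so it is a helicoid. Hence, for each $\lambda$ and all large $i$, there is a $\lambda$-core within $o(1)$ of $p$.

Fix $\lambda$. A helicoid obtained from a sequence of $\lambda$-cores by Lemma \ref{l:core} is $\lambda$-close in $B_{1/\lambda}$ to the limiting $O\cH$. The pitches and the axes of these two helicoids therefore differ by an amount which goes to zero with $\lambda$. Move a unit distance along the new axis. Arguing by contradiction, we find a function $\chi(\lambda)\to0$ so that, for all $i\ge i(\lambda)$, each $\lambda$-core $(q,s,\nu)$ with $q\in B$ has a successor. This is a $\lambda$-core $(q',s',\nu')$, with the same $\lambda$, satisfying
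\[
|q'-q-s\nu|/s+|s'/s-1|+|\nu'-\nu|\le\chi(\lambda)\, .
\]
Let $\lambda=\lambda_i\to0$ sufficiently slowly, and take successors of the initial core in both directions. Lemma \ref{l:core} gives \eqref{e:chain}. For fixed $i$, the numbers $s_k\ge\rr(p_k)$ are bounded below, so the chain leaves $B$ in finitely many steps.
\end{proof}

\begin{proof}
(of Theorem \ref{t:line}). By Lemma \ref{l:chain}, $\cS$ contains the vertical line through each of its points. By Proposition \ref{p:leaves}, $\cS$ is a discrete union of vertical lines and $\cL\cup\cS$ contains every horizontal plane. Suppose that there are two lines $\ell_1,\ell_2$.

Choose a vertical plane $V$ which separates them and misses $\cS$, and a vertical segment $J\subset V$ from height $-1$ to height $1$. Let $d$ be small compared with $1$ and with the distances from each $\ell_j$ to $V$ and to the other lines. For $j=1,2$, fix a path in $\{x_3=0\}\setminus\cS$ from $J$ to a point at distance $d$ from $\ell_j$, which stays on the side of $V$ containing $\ell_j$. Let $B$ be a large ball, and take chains along both lines.

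For large $i$, $\Sigma_i$ is almost horizontal along $\bar B\cap V$. Hence $\Sigma_i\cap B\cap V$ consists of almost horizontal arcs. Each meets $J$ at most once, and the number which meet $J$ is finite and nonzero. Form a graph whose edges are the arcs meeting $J$, and whose vertices are the adjacent components of $\Sigma_i\cap B\setminus V$. By Lemma \ref{l:hull}, each arc separates its component of $\Sigma_i\cap B$. So the graph is a finite forest and has a vertex of valence one. We will contradict this by proving:

\smallskip
\emph{Each $x\in\Sigma_i\cap J$ can be joined in $\Sigma_i\cap B$, on either side of $V$, to points of $J$ at heights $1/2+O(d)$ and $-1/2+O(d)$.}
\smallskip

Consider the side containing $\ell_1$. Lifting the fixed path takes us from $x$ to a point $x'$ at distance $d$ from $\ell_1$, and changes the height by $o(1)$. Let $p_k$ be a point of the chain nearest to $x'$, and set $t=|x'-p_k|$. Suppose that $t\ge s_k/\eta$. Comparing with $p_{k\pm1}$ and using \eqref{e:chain} gives $|\langle x'-p_k,e_3\rangle|\le t/50$. Also, $\Sigma_i$ is flat at $(p_k,t)$. By Proposition \ref{p:ext}(1), the direction is within $C\epsilon_0$ of that at $(p_k,1/2)$, and hence within $1/100$ of $e_3$. We can therefore move along the sheet through $x'$ a horizontal distance $t/10$ towards $p_k$. This reduces the distance to the chain by a factor of at least $19/20$. Repeating this, a path of total length $O(d)$ takes us into some $B_{s_k/\eta}(p_k)$.

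In $B_{2s_k/\eta}(p_k)$ the surface covers a helicoid. So we can continue to a point of $B_{s_{k\pm1}}(p_{k\pm1})$, and so on along the chain, until we reach a core $p_l$ at height $\pm1/2+o(1)$. There we move to a point $x_0$ as in Proposition \ref{p:ext}(2), with center $p_l$ and $a=s_l/\eta$. We follow the ray $\theta=0$ of the resulting graph out to radius $d$. Finally, we return to $J$ by lifting a horizontal path which stays a definite distance from $\cS$. This proves the claim, and hence the theorem.
\end{proof}

\section{Induction on the scale}

Combining the last two sections with the choice of an almost smallest bad scale will show that tameness is automatic.

\begin{Thm}\label{t:flat}
There exists $0<\delta_f\le\epsilon_0$ so that every $\delta_f$-disk $\Sigma$ in $B_R$ is flat at $(y,t)$ whenever $y\in\Sigma$ and $\rr(y)/\eta\le t\le\delta_f(R-|y|)$.
\end{Thm}

\begin{proof}
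Call $(y,t)$ bad if $t\ge\rr(y)/\eta$ and $\Sigma$ is not flat at $(y,t)$. On a given disk, $\rr(y)\ge\min\{c,R-|y|\}$ for some $c>0$, so $(R-|y|)/t$ is bounded over bad pairs. If the theorem fails, then there are $\delta_i$-disks, $\delta_i\to0$, for which the supremum of this ratio goes to infinity. Choose a bad pair attaining at least $3/4$ of the supremum, and translate and dilate so that it becomes $(0,1)$. A bad pair with $y$ bounded and $t\le1/2$ would have almost twice its ratio. Hence the new sequence is tame, and it has $\rr(0)\le\eta$.

If $\cS=\emptyset$, then the normal of the limit turns by $1/10$ within distance $\eta$ of $0$. By Proposition \ref{p:leaves} the limit is a helicoid, and Lemma \ref{l:hel} shows that $\Sigma_i$ is flat at $(0,1)$ for large $i$.

If $\cS\ne\emptyset$, then Theorem \ref{t:line} applies. Since $\rr(0)\le\eta$, the line $\cS$ meets $\bar B_\eta$, and so it misses $W(0,1,e_3)$. Again $\Sigma_i$ is flat at $(0,1)$ for large $i$. In both cases we have a contradiction.
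\end{proof}

In particular, Proposition \ref{p:leaves} and Theorem \ref{t:line} hold for every almost minimal sequence; compare the lamination theorem of \cite{CM3}. It remains to see that the graphs do not close up.

\begin{Lem}\label{l:open}
There exist $L$ and $0<\delta_0\le\delta_f$ so that the following holds. Let $\Sigma$ be a $\delta_0$-disk in a ball containing $B_{L\rr(y)}(y)$, and suppose that $\rr\ge\rr(y)/2$ on $B_{L\rr(y)}(y)\cap\Sigma$. Then each graph given by Proposition \ref{p:ext}(2), with center $y$, $a=\rr(y)/\eta$ and $b=100a$, has nonzero separation.
\end{Lem}

\begin{proof}
For $L$ large, the proposition applies by Theorem \ref{t:flat}. Take counterexamples with $L\to\infty$ and $\delta_0\to0$, normalized so that $y=0$, $a=1$ and $\nu(a)=e_3$. The singular set is empty and $\rr(0)=\eta$, so the limit is a helicoid. By Lemma \ref{l:hel}, its axis passes within $1/100$ of $0$ and makes angle $\le2\epsilon_0$ with $e_3$. The graphs contain closed curves over $\rho=50$ in $\{|x_3|\le\rho/8\}$. These converge to a closed curve in the helicoid which links the axis. This is impossible, since both components of the complement of the axis in a helicoid are simply connected.
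\end{proof}

\begin{proof}
(of Theorem \ref{t:scales}). We may assume that $s\le R/C^2$. Lemma \ref{l:pick} gives a point $y$ as in Lemma \ref{l:open} with $|y-x|\le2Ls$ and $\rr(y)\le s$. By Theorem \ref{t:flat}, Proposition \ref{p:ext} applies at $y$ with $a=\rr(y)/\eta$ and $b=\delta_fR/4$. By Lemma \ref{l:open}, the separation is nonzero near the inner boundary and hence everywhere. So the graph is embedded, and the same is true of its part in (3). Restrict that part to $\cT'(Cs,b)$. Moving the center from $y$ to $x$ changes heights by $O(s)$ and the coordinates $(\log\rho,\theta)$ by $O(s/\rho)$. After increasing $C$, the theorem follows from \eqref{e:ext}.
\end{proof}

\begin{proof}
(of Theorem \ref{t:main}). Apply Theorem \ref{t:scales} with $x=0$ and $s=r_0/C_1$, and restrict to $2r_0<\rho<R/C_2$ and $|\theta|\le\pi N$.
\end{proof}

\begin{Cor}\label{c:literal}
Given $N$ and $\epsilon$, there exist $\delta,C_1,C_2>0$ so that the conclusion of Theorem \ref{t:main} holds for each $\delta$-disk in $B_R$ with $\inf_{B_{r_0}\cap\Sigma}\rr\le r_0/C_1$.
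\end{Cor}

\begin{proof}
Take counterexamples with $r_0=1$, $\delta=1/i$ and $C_1=C_2=i$, so that $R_i>2i$. By Theorem \ref{t:line}, $\cS$ is a vertical line meeting $\bar B_1$. Choose $y_i\in\Sigma_i$ with $\rr(y_i)\to0$ converging to the point of $\cS$ at height zero. Theorem \ref{t:scales} gives $(N+2)$-valued graphs centered at $y_i$, between the radii $1/2$ and $2R_i/i$, with $|u|/\rho+|\nabla u|\to0$ uniformly. Their base planes converge to $\{x_3=0\}$. After a small rotation about $0$, they contain the required graphs.
\end{proof}

\section{Examples}\label{s:ex}

We first explain the form of the hypotheses in Theorem \ref{t:main}, and then construct the surfaces of Theorem \ref{t:counter}.

For $\delta>0$, one cannot use $|A|$ in place of $1/\rr$. The graphs of $\sigma(\rho^2+\lambda^2)^{-c\delta}(x_1^2-x_2^2)$ over $D_1$ have small gradient and $|H|\le\delta|A|$ if $c$ and $\sigma$ are small. However, $|A|(0)\to\infty$ as $\lambda\to0$.

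On a conoid $(\rho\cos\theta,\rho\sin\theta,f(\theta))$, set $g=\rho^2+f'^2$. In the obvious orthonormal frame, $A_{11}=0$, $A_{12}=-f'/g$ and $A_{22}=\rho f''/g^{3/2}$. Hence \eqref{e:conoid} meets $B_R$ in a $\delta$-disk, and $\rr(0)\le s$. For $r_0\ge2s$, its area in $B_{5r_0}$ is at most $C\delta^{-1}r_0^2\log(r_0/s)$. An $N$-valued graph as in Theorem \ref{t:main}, with $R\ge3C_2r_0$, has area at least $Nr_0^2$ in this ball. Thus $C_1\ge e^{c\delta N}$ is necessary for large $N$.

To prove Theorem \ref{t:counter}, we will wind a small helicoid into a stack of sheets parallel to a saddle of unit size, and then twist the whole surface about the axis. Write points of $\RR^3$ as $(w,z)\in\CC\times\RR$. The surfaces are
\begin{equation}\label{e:surf}
\Sigma=\{(\rho\,e^{i(\psi+z)},z)\ |\ \rho\in\RR,\ \psi\in I,\ f(\psi)-\rho^2\sin2\psi=h(z)\}\, .
\end{equation}
Here $f$ is an odd diffeomorphism from an open interval $I$ onto $\RR$ with $f'>0$. The function $h$ is smooth and odd, equals $z$ on $[0,Z]$, has $0<h'\le1$ on $[0,Z+3)$, is constant on $[Z+3,\infty)$, and has $|h''|\le1$. Set
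\[
F=f'\, ,\quad G=f''\, ,\quad X=-2\rho^2\sin2\psi\, ,\quad Y=2\rho^2\cos2\psi\, ,\quad E=F-Y\, ,
\]
and use the one-forms $p=d\rho/\rho$, $q=d\psi$, $\tau=dz$. The function $f(\psi)-\rho^2\sin2\psi-h(z)$ has differential $Xp+Eq-h'\tau$ and Euclidean Hessian
\[
Q=Xp^2-2(F+Y)pq+(G-X)q^2+2Xq\tau-2Ep\tau+(X-h'')\tau^2\, .
\]
On the tangent plane, $Q$ is a nonzero multiple of $A$. Where $X\ne0$, eliminating $p$ gives $XQ=\alpha q^2+2\beta q\tau+\gamma\tau^2$, with
\begin{equation}\label{e:abc}
\begin{gathered}
\alpha=4FE-E^2-X^2+XG\, ,\qquad \beta=E^2+X^2-2h'F\, ,\\
\gamma=h'^2-2h'E+X^2-Xh''\, .
\end{gathered}
\end{equation}
Set $\cD=\beta^2-\alpha\gamma$. The Gauss curvature is
\begin{equation}\label{e:K}
K=-\cD\,\big(X^2+E^2+\rho^2(E+h')^2\big)^{-2}\, ,
\end{equation}
and by continuity this also holds where $X=0$. Where $h(z)=z$, we have
\begin{equation}\label{e:id}
\alpha=-\beta-2F\gamma+X(2FX+G)\, ,\qquad \cD|_{X=0}=(E^2+F+Y)^2\, .
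\end{equation}
If $F$ and $G$ are bounded, then, for any $h$ as above,
\begin{equation}\label{e:far}
\cD=16\rho^8+4\rho^4X^2+O(\rho^6)\ge\rho^8\quad\text{for $|\rho|$ large}\, .
\end{equation}

\begin{Lem}\label{l:f}
There exist $F_0,Z,c>0$ and functions $f=f_m$, $m\geq 1$, so that the surfaces \eqref{e:surf} are smooth and satisfy $-K\ge c\,|A|^2$, with $c$ independent of $m$. Moreover:
\begin{enumerate}
\item $F$ is constant on $[-1,1]$, and $F(0)\to0$ as $m\to\infty$.
\item $F\le F(0)+|f|$ wherever $|f|\le F_0$.
\item $f\sin2\psi>0$ wherever $|f|\ge Z$.
\end{enumerate}
\end{Lem}

\begin{proof}
By symmetry we only consider $\psi\ge0$. We prescribe $F$ on three intervals. In Steps 1--3 we assume that $h'=1$ and $h''=0$.

\emph{Step 1: the stack.} On $[0,m\pi-t_0]$, where $t_0<\pi/8$ is chosen in Step 3, let $0\le G\le F$. Let $G$ vanish except within $\pi/8$ of $\pi,2\pi,\dots,(m-1)\pi$. Let $F$ grow by the factor $e^{1/2}$ near each of these points, and end with a small value $F_0\le1$. Then $F_0\le f(m\pi-t_0)\le CF_0$, and (1) and (2) hold.

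By \eqref{e:far}, $\cD\ge\rho^8$ for $|\rho|\ge\rho_1$, where $\rho_1$ is an absolute constant. For $|\rho|\le\rho_1$, eliminate $\tau=Xp+Eq$ to get
\[
Q=X\gamma\,p^2+2\mu\,pq+(G-X\gamma_1)\,q^2\, ,\qquad \cD=\mu^2+\gamma\gamma_1X^2-\gamma XG\, ,
\]
where $\gamma_1=1-2E-E^2$ and $\mu=-(F+Y)+X^2-E^2+X^2E$. The metric is uniformly equivalent to $\rho^2(p^2+k^2q^2)$, with $k^2=1+F^2/\rho^2$. It therefore suffices to show that
\begin{equation}\label{e:goal}
\cD\ge c\,\big(k^2X^2+\mu^2+G^2\big)\, .
\end{equation}

Suppose first that $|\rho|\le\rho_0$, with $\rho_0$ and $F_0$ small. Then $\gamma$ and $\gamma_1$ are close to $1$, and $\mu=-(F+Y)+O((F+\rho^2)^2)$. The bracket in \eqref{e:goal} is at most $C(F+\rho^2)^2$. There are three cases.
\begin{itemize}
\item If $G\ne0$, then $Y\ge|X|$ and $Y\ge\rho^2$. Hence $\cD\ge\mu^2-2FY\ge c(F+\rho^2)^2$.
\item If $G=0$ and $|\rho|\ge F$, then $k^2\le2$ and $\cD\ge\mu^2+X^2/2$.
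\item If $G=0$ and $|\rho|\le F$, then $\cD\ge\mu^2\ge c(F+\rho^2)^2$.
\end{itemize}

Next let $\rho_0\le|\rho|\le\rho_1$. When $F=G=0$,
\[
\cD=(X^2+Y^2)\big((1+Y)^2+2X^2\big)\, .
\]
This vanishes only at $(X,Y)=(0,-1)$, where $\gamma=-1$ and $\gamma_1=-2$. In a fixed neighborhood of that point, our $G$ vanishes and $\gamma\gamma_1\ge1$ for small $F_0$, which gives \eqref{e:goal}. Outside of it, $\cD\ge c$ for small $F_0$. This fixes $F_0$.

\emph{Step 2: the last sheet.} Set $t=\psi-m\pi$ and $T=\tan2t$. Let $F$ equal a large number $F_1$ at $t=0$ and solve
\begin{equation}\label{e:ode}
F'=2F\,\xi_0\, ,\qquad \xi_0=\frac{(2F-1)\,T}{1+\sqrt{1+(2F-1)T^2}}\, .
\end{equation}
For $t>0$, the function $v=(2F)^{-1/2}$ decreases and satisfies $v'=v/T-\sqrt{1-v^2+v^2/T^2}$. If $F_1$ is large, then $v'\le-1/2$ for $\pi/16\le t\le\pi/8$ as long as $v>0$. So $v$ reaches zero at some $t_*\in(0,\pi/8)$, with slope $-1$. We let $I$ end at $m\pi+t_*$. As $t\to t_*$,
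\begin{equation}\label{e:asy}
f\to\infty\, ,\qquad F\sim2f^2\, ,\qquad G\sim(2F)^{3/2}\, .
\end{equation}

For $0\le t<t_*$ we have $Y\ge0$, so \eqref{e:id} gives $\cD>0$ where $X=0$. Elsewhere $\xi=-X>0$ and $Y=\xi/T$. Hence $\gamma=(\xi-\xi_0)(\xi+\xi_1)$, where $\xi_1=\xi_0+2/T\ge2$. By \eqref{e:id} and \eqref{e:ode},
\[
\alpha=-\beta-\Lambda\gamma\, ,\qquad\cD=\beta^2+\beta\gamma+\Lambda\gamma^2\, ,\qquad\text{where }\ \Lambda=\frac{2F\xi_1}{\xi+\xi_1}\, .
\]
Near a point where $\Lambda>1/4$, this gives $\cD\ge c(\alpha^2+\beta^2+\gamma^2)$. Where $\Lambda\le1/4$, we have $\xi\ge14F$, so $\beta$, $\gamma$ and $\cD$ are positive. Thus $-K\ge c|A|^2$ holds near each point, for some $c>0$.

\emph{Step 3: joining the two.} The expression $\cD|_{G=0}$ is a polynomial of degree $\le4$ in $\rho^2$, with coefficients continuous in $t$ and $F$. By \eqref{e:id}, it is at least $c(1+\rho^8)$ when $t=0$ and $F_0\le F\le2F_1$. The same then holds for $|t|\le t_0$, if $t_0$ is small. Also,
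\[
\big|\cD-\cD|_{G=0}\big|=|XG\gamma|\le C\,|tG|\,(1+\rho^8)\, .
\]
Hence $\cD>0$ for $|t|\le t_0$ provided that $|tF'|$ is small enough. Since $\int dt/|t|$ diverges, there is such a function $F:[-t_0,0]\to[F_0,2F_1]$ which equals $F_0$ near $-t_0$ and agrees with the solution of \eqref{e:ode} near $0$. This completes the definition of $f$. For $t\ge-t_0$, it depends on $m$ only through a bounded additive constant.

\emph{Step 4: the choice of $Z$.} We claim that there is $M$ so that $\cD>0$ wherever $f\ge M$, for any $0\le h'\le1$ and $|h''|\le1$. Here $t$ is near $t_*$, and we use \eqref{e:abc} and \eqref{e:asy}. If $\xi\le10\sqrt F$, then $\beta\sim F^2$, $\alpha=O(F^2)$ and $\gamma=O(F)$. If $\xi\ge10\sqrt F$, then $\beta>0$, $\gamma\ge\xi^2-\xi-2F>0$, and $\alpha\le4F^2-\xi G<0$. This proves the claim.

By \eqref{e:far}, there is $\rho_2\ge\rho_1$ so that $\cD\ge\rho^8$ where $f\le M$ and $|\rho|\ge\rho_2$. Take $M$ larger than $f$ on the stack, and $Z>M+\rho_2^2$. Each point of $\Sigma$ with $|z|\ge Z$ falls under one of these two cases, so $\cD>0$ there. In particular, $X$, $E$ and $h'$ never vanish together, and the equation in \eqref{e:surf} defines a smooth surface in $\RR\times I\times\RR$. Property (3) also holds.

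With $\zeta=e^{-iz}w$, we have on $\Sigma$
\begin{equation}\label{e:inv}
f(\psi)=h(z)+\operatorname{Im}\zeta^2\, ,\qquad\rho=\operatorname{Re}(e^{-i\psi}\zeta)\, .
\end{equation}
These formulas give a smooth left inverse of the parametrization, defined on all of $\RR^3$. So $\Sigma$ is smooth and properly embedded.

\emph{Step 5: uniformity.} Fix $\rho_3\ge\rho_2$ and consider $|\rho|\le\rho_3$. Step 1 gives a uniform $c$ on the stack. The rest of this region is compact, since $f$ is bounded on it, and it depends on $m$ only through a constant in a compact interval. So Steps 2--4 give a uniform $c$ there too.

For $|\rho|$ large, there are two cases. If $f\le2\sup h$, then $X$, $F$, $G$ are bounded and $|E|$ is comparable to $\rho^2$. Otherwise $f$ is comparable to $\rho^2$, so $E$ is comparable to $\rho^4$ and $G=O(\rho^6)$. In both cases, implicit differentiation shows that $\psi$ is locally a function of $(\log|\rho|,z)$ whose first and second derivatives are $O(\rho^{-2})$. The polar angle of $w$ is $\theta=z+\psi$ modulo $\pi$. Thus $\Sigma$ is locally a graph with gradient $O(1/|\rho|)$ and Hessian $\Hess\theta+O(\rho^{-4})$. Since $\theta$ is harmonic and $|\Hess\theta|=\sqrt2\,\rho^{-2}$, we get $|H|/|A|\to0$ as $|\rho|\to\infty$, uniformly in $m$.
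\end{proof}

\begin{proof}
(of Theorem \ref{t:counter}). Let $\Sigma_m$ be given by Lemma \ref{l:f}. It is properly embedded, and $H^2=|A|^2+2K\le(1-2c)|A|^2$.

We next check the topology. The parts with $|z|\ge Z+3$ are invariant under screw motions, so they are collars. Hence $\Sigma_m$ is diffeomorphic to its part with $|z|<Z+3$, that is, to
\[
\{(\rho,\psi)\ |\ |f(\psi)-\rho^2\sin2\psi|<\sup h\}\, .
\]
By (3) of Lemma \ref{l:f}, the half $\rho\ge0$ of this set meets each line $\psi=\text{const}$, $\psi\in I$, in a nonempty interval. So it is contractible, as is the other half. The two halves meet in an interval, and $\Sigma_m$ is diffeomorphic to $\RR^2$. Along the axis the normal rotates with speed $1+1/F$, so $\rr(0)\le F(0)\to0$ and $|A|(0)\to\infty$.

Suppose that (3) of the theorem cannot be arranged by discarding finitely many $\Sigma_m$. Then there are $m_j\to\infty$ and graphs in $\Sigma_{m_j}$ as in (3), with $\epsilon_1=r_1=1/j$, over planes $P_j\ni0$. We may assume that $P_j\to P$. Fix a non-vertical ray in $P$ from $0$. Over rays in $P_j$ converging to it, we get curves in $\Sigma_{m_j}$ from radius $3/j$ to radius $1/2$, lying in thinner and thinner cones about the ray.

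On these curves $\psi=\arg w-z$ modulo $\pi$, so $\psi$ varies by at most $2$. At their initial points, $f(\psi)\to0$ by \eqref{e:inv}. By (1) and (2) of Lemma \ref{l:f} and Gronwall's inequality, $f(\psi)\to0$ along the whole curves. Using \eqref{e:inv} again, and varying the ray, we get
\[
B_{1/2}\cap P\subset\{z+\operatorname{Im}(e^{-2iz}w^2)=0\}\, .
\]
This is impossible, since the surface on the right has negative curvature at $0$.

Finally, since $K\le0$, no compact piece of $\Sigma_m$ touches a sphere from the inside at an interior point. So, for almost every $R$, the component of $\bar B_R\cap\Sigma_m$ through $0$ is a $\delta_1$-disk. Given $C_1$ and $C_2$, take $r_0=r_1$, $R\ge C_2$, and $m$ large. This contradicts the conclusion of Theorem \ref{t:main} with $\epsilon=\epsilon_1$.
\end{proof}

\end{document}
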